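\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}(\ell_2)}
\newcommand{\Sch}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title[Products in $\QQ$ and coherent injections]{Products of C*-algebras in the Calkin algebra and coherent families of injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
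G\l odkowski and Koszmider proved that in the Cohen model the product $(c_0(2^\omega))^\N$ does not embed into the Calkin algebra $\QQ$. We identify the combinatorial statement that decides whether such an embedding exists. Let $\kappa$ be an uncountable cardinal below $\aleph_\omega$, or any uncountable cardinal if $0^\sharp$ does not exist. Then $(c_0(\kappa))^\N$ embeds into $\QQ$ if and only if the countable subsets of $\kappa$ admit injections into $\N$ which pairwise agree modulo finite sets. In that case the algebra already embeds into $\ell_\infty/c_0$. Otherwise it does not embed, even as a Banach space, into the corona of any separable C*-algebra. For $\kappa=2^\omega$ the second alternative holds in the Cohen, Sacks and Miller models, and the first holds under {\sf PFA} and in the random, Laver, Mathias and Hechler models. For $\kappa=\omega_1$ the first alternative holds in {\sf ZFC}.
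\end{abstract}

\maketitle

\section{Introduction}

Let $\BB(\ell_2)$ and $\mathcal K(\ell_2)$ be the algebras of bounded and of compact operators on $\ell_2$, and let $\QQ=\BB(\ell_2)/\mathcal K(\ell_2)$ be the Calkin algebra. Which nonseparable C*-algebras embed\footnote{Embeddings are injective $*$-homomorphisms, not necessarily unital. When only the linear structure is meant, we speak of isomorphic or isometric copies of Banach spaces.} into $\QQ$ depends on the axioms of set theory. All algebras of density $\omega_1$ embed (\cite{FHV}), and under Martin's axiom so do all algebras of density less than $2^\omega$ (\cite{FKV}). At density $2^\omega$, forcing axioms exclude many natural examples (\cite{MV}, \cite{vaccaro}).

G\l odkowski and Koszmider \cite[Theorem 1]{GK} found a very simple example of another kind. The algebra $c_0(2^\omega)$ always embeds into $\QQ$, but in the Cohen model\footnote{The Cohen, random, Sacks, Miller, Laver, Mathias and Hechler models are the usual extensions by $\omega_2$ generic reals of the respective kind, see \cite{blass}. The ground model satisfies {\sf GCH}; in the first two cases {\sf CH} is enough. All of them satisfy $2^\omega=\omega_2$.} its countable power $(c_0(2^\omega))^\N$ does not. Hence neither do the products, reduced products and coronas of stabilizations built from algebras with $2^\omega$ pairwise orthogonal projections. Earlier, Brech and Koszmider \cite{BK}, building on an argument of Dow \cite{dow}, had shown that in the same model $\ell_\infty/c_0$ contains no isomorphic copy of the Banach space $(c_0(\omega_2))^\N$. They suggested looking for an axiomatic derivation of their results.

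Our aim is to replace the Cohen model by a necessary and sufficient condition. A family of functions is \emph{coherent} if any two of its members differ at only finitely many points of their common domain. Consider the statement
\begin{quote}
$\Sch(\kappa)$: there is a coherent family of injections $e_X\colon X\to\N$, one for each countable $X\subseteq\kappa$.
\end{quote}
It comes from the work of Scheepers \cite{scheepers} on infinite games and was studied further in \cite{CD}. We need two more notions. A \emph{$\lambda$-set} is a subspace of the Cantor set in which every countable subset is a relative $G_\delta$. A \emph{cofinal Kurepa family} on $\kappa$ is a family $\CC$ of countable subsets of $\kappa$ such that every countable $Y\subseteq\kappa$ is included in a member of $\CC$ and has only countably many traces $Y\cap X$, $X\in\CC$.

\begin{theorem}\label{main}
For an uncountable cardinal $\kappa$ consider the following statements.
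\begin{enumerate}
\item $\Sch(\kappa)$ holds.
\item The C*-algebra of all operators on $\ell_2(\kappa)$ with separable range embeds into $\QQ$.
\item $(c_0(\kappa))^\N$ embeds into $\ell_\infty/c_0$.
\item $(c_0(\kappa))^\N$ embeds into $\QQ$.
\item The corona of some separable C*-algebra contains an isomorphic copy of the Banach space $(c_0(\kappa))^\N$.
\end{enumerate}
Statement {\rm(1)} implies all the others, and each of them implies that there is a $\lambda$-set of cardinality $\kappa$. If there is a cofinal Kurepa family on $\kappa$, then {\rm(1)--(5)} are equivalent. In particular, they are equivalent for all $\kappa<\aleph_\omega$, and for all $\kappa$ if $0^\sharp$ does not exist.
\end{theorem}

\begin{proof}
Proposition \ref{embedding} shows that (1) implies (2) and (3). Each of these clearly implies (4), and (4) implies (5). For the rest see Lemmas \ref{corona} and \ref{todorcevic} and Propositions \ref{james}, \ref{lambda} and \ref{injections}.
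\end{proof}

The criterion can be evaluated in the standard models.

\begin{theorem}\label{models}
\leavevmode
\begin{enumerate}
\item[(a)] $\Sch(\omega_2)$ fails in the Sacks model, in the Miller model, and after adding any number of Cohen reals to a model of {\sf CH}.
\item[(b)] If $\Sch(\omega_2)$ fails, then no corona of a separable C*-algebra contains an isomorphic copy of any of the following Banach spaces:
\begin{itemize}
\item $\prod_{n\in\N}\A_n$, in particular $(c_0(\omega_2))^\N$,
\item $\prod_{n\in\N}\A_n/\bigoplus_\I\A_n$, where $\I$ is an ideal with $\wp(\N)/\I$ infinite,
\item $\mathcal Q(\A\otimes\mathcal K(\ell_2))$.
\end{itemize}
Here $\A$ and the $\A_n$ are any C*-algebras each having $\omega_2$ pairwise orthogonal nonzero positive elements.
\item[(c)] For $n\geq1$ the algebra $(c_0(\omega_n))^\N$ embeds into $\ell_\infty/c_0$ if $\omega_n\leq\mathfrak b$, and also after adding $\omega_n$ random reals to any model. Thus $(c_0(\omega_1))^\N$ embeds into $\QQ$ in {\sf ZFC}, and $(c_0(2^\omega))^\N$ does so under {\sf PFA} and in the random, Laver, Mathias and Hechler models.
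\end{enumerate}
\end{theorem}

\begin{proof}
See Corollary \ref{negative}, Corollary \ref{consequences} and Corollary \ref{positive}, respectively.
\end{proof}

Parts (a) and (b) contain both the main theorem of \cite{GK} and the nonembedding theorem of \cite{BK}. In comparison with \cite{GK}, the maps need only be linear, the target may be any corona of a separable algebra, and projections are not required. Moreover, if $2^\omega<\aleph_\omega$ or $0^\sharp$ does not exist, the conclusion of \cite[Theorem 1]{GK} is \emph{equivalent} to the failure of $\Sch(2^\omega)$. Part (c) shows that $\omega_2$ cannot be lowered. It also shows that, unlike the examples of \cite{MV} and \cite{vaccaro}, this one is not excluded by {\sf PFA}. The mere consistency of an embedding with the negation of {\sf CH} was known from \cite{BFZ}.

The last section of \cite{GK} asks about masas of $\QQ$ with a view to transferring nonembeddability from $\ell_\infty/c_0$ to $\QQ$, and a related question appears in \cite{small-masas}. For the algebras $(c_0(\kappa))^\N$ the implication from (4) to (3) provides this transfer, with no information on masas.

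The main implication is the one from (5) to (1), and its proof uses no forcing. An asymptotic form of James's distortion argument \cite{james} turns a linear embedding into a monotone system of closed $G_\delta$ subsets of $\N^*$. The injections are then chosen inside this system by recursion along a Kurepa family. Coherent \emph{finite-to-one} functions were constructed by Koszmider \cite{coherent}, and from Kurepa families by Clontz and Dow \cite{CD}. Our recursion refines that scheme.

Section 2 collects the tools. Section 3 contains the proof of Theorem \ref{main}. Section 4 decides $\Sch(\kappa)$ in the models above, and shows that a $\lambda$-set of cardinality $\kappa$ is not sufficient for an embedding. Section 5 treats reduced products and coronas of stabilizations, and Section 6 discusses the limits of the results.

\section{Preliminaries}

\subsection{Notation}
We write $A\subseteq^*B$ if $A\setminus B$ is finite, and ``almost all'' means all but finitely many. The characteristic function of $a$ is $\chi_a$. The least size of a subset of $\N^\N$ unbounded under eventual domination is $\mathfrak b$. We identify the Cantor set with $\wp(\N)$.

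For $B\subseteq\N$ let $B^*$ be the corresponding clopen subset of $\N^*=\beta\N\setminus\N$. Every closed $G_\delta$ subset of $\N^*$ has the form $\bigcap_k(B^k)^*$ for a decreasing sequence of sets $B^k\subseteq\N$. If it is nonempty, it includes $E^*$ for some infinite $E\subseteq\N$.

\subsection{Products, reduced products and coronas}
The product $\prod_n\A_n$ consists of bounded sequences. For an ideal $\I$ on $\N$, the norm of the class of $(x_n)$ in the reduced product $\prod_n\A_n/\bigoplus_\I\A_n$ is $\inf_{C\in\I}\sup_{n\notin C}\|x_n\|$. The corona of $\A$ is $\mathcal Q(\A)=\mathcal M(\A)/\A$, where $\mathcal M(\A)$ is the multiplier algebra. Both $\QQ$ and $\ell_\infty/c_0$ are coronas of separable algebras.

We regard elements of $(c_0(\kappa))^\N$ as functions on $\N\times\kappa$. Their supports are countable. A set $a\subseteq\N\times\kappa$ is \emph{thin} if $a\cap(\{n\}\times\kappa)$ is finite for every $n$, that is, if $\chi_a\in(c_0(\kappa))^\N$. We put $a^{\geq n}=a\cap([n,\infty)\times\kappa)$.

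\begin{lemma}\label{corona}
There is a closed $G_\delta$ set $L\subseteq\N^*$ such that $C(L)$ contains an isometric copy of the corona of every separable C*-algebra.
\end{lemma}

\begin{proof}
Replace $\N$ by $\N\times\N$ and put $L=\bigcap_m([m,\infty)\times\N)^*$. A bounded function $w$ on $\N\times\N$ induces an element of $C(L)$, whose norm is $\limsup_m\sup_j|w(m,j)|$ by compactness.

Let $\A$ be separable, with an approximate unit $(u_m)_{m\in\N}$. Since $\mathcal M(\A)$ acts faithfully on a separable Hilbert space, there are functionals $\varphi_j$, $j\in\N$, with $\|x\|=\sup_j|\varphi_j(x)|$ for all $x\in\mathcal M(\A)$. Send $x$ to the element of $C(L)$ induced by $w(m,j)=\varphi_j(x(1-u_m))$. This map is linear, and the image of $x$ has norm $\lim_m\|x(1-u_m)\|=\|x+\A\|$.
\end{proof}

\subsection{Sets}
The following result is due to Todorcevic. See \cite{walks}, and also the accounts in \cite{BJS}, \cite{CD} and \cite{nyikos}.

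\begin{lemma}\label{todorcevic}
There is a cofinal Kurepa family on each $\omega_n$. If $\square_\mu$ holds and $[\mu]^{\omega}$ has cofinality $\mu^+$ for every singular $\mu$ of countable cofinality, then there is a cofinal Kurepa family on every cardinal.
\end{lemma}

By Jensen's covering lemma, the hypothesis of the second sentence holds if $0^\sharp$ does not exist.

Whenever a cofinal Kurepa family $\CC$ on an uncountable $\kappa$ is given, we discard its finite members and enumerate it as $(X_\xi)_{\xi<\theta}$, where $\theta=|\CC|$. We let $\RR$ be the ring of sets generated by $\CC$ and the finite subsets of $\kappa$. Each $X_\xi$ includes only countably many members of $\RR$. To prove $\Sch(\kappa)$ it suffices to find coherent injections of the sets $X_\xi$ into a fixed countable set, since these can be restricted to all other countable sets. Our recursions will use the following step.

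\begin{lemma}\label{step}
Suppose that $\xi<\theta$ and that $(g_\eta\colon X_\eta\to D)_{\eta<\xi}$ is coherent, where $D\neq\varnothing$. There are a partition of $X_\xi$ into possibly empty sets $Y_i\in\RR$, $i\in\N$, and a function $\bar g\colon X_\xi\to D$ such that:
\begin{enumerate}
\item[(a)] if $Y_i$ is infinite, then for some $\eta_i<\xi$ we have $Y_i\subseteq X_{\eta_i}$ and $\bar g\rest Y_i=g_{\eta_i}\rest Y_i$;
\item[(b)] if $g_\xi\colon X_\xi\to D$ agrees with $\bar g$ at almost all points of each $Y_i$, then $(g_\eta)_{\eta\leq\xi}$ is coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
List the sets $X_\xi\cap X_\eta$ for $\eta<\xi$, together with the singletons of $X_\xi$, as $W_0,W_1,\dots$. Put $Y_i=W_i\setminus\bigcup_{j<i}W_j$. For infinite $Y_i$ choose $\eta_i<\xi$ with $W_i=X_\xi\cap X_{\eta_i}$ and define $\bar g$ on $Y_i$ as in (a). On finite $Y_i$ define it arbitrarily. For $\eta<\xi$ the set $X_\eta$ meets only finitely many $Y_i$. For infinite $Y_i$ the functions $g_\xi$, $g_{\eta_i}$ and $g_\eta$ agree at almost all points of $Y_i\cap X_\eta$. This gives (b).
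\end{proof}

The next lemma is a summable version of the finite-to-one families of \cite{coherent} and \cite{CD}.

\begin{lemma}\label{weights}
There is a coherent family $(h_\xi\colon X_\xi\to\N)_{\xi<\theta}$ with $\sum_{x\in X_\xi}2^{-h_\xi(x)}<\infty$ for all $\xi$. In particular each $h_\xi$ is finite-to-one.
\end{lemma}

\begin{proof}
At stage $\xi$ take $(Y_i)$ and $\bar h$ from Lemma \ref{step}. Each sum $\sum_{x\in Y_i}2^{-\bar h(x)}$ is finite. Increase finitely many values on $Y_i$ to make it at most $2^{-i}$.
\end{proof}

\subsection{Forcing with graphs}\label{graphs}
We will use a finite-condition form of almost disjoint coding (cf.\ the posets in \cite{farah-posets}). Let $\Gamma$ be a graph, identified with its set of vertices. A condition in $\PP_\Gamma$ is a tuple $p=(u_p,n_p,s_p,E_p)$, where $u_p\subseteq\Gamma$ is finite, $n_p\in\N$, $s_p\colon u_p\times[0,n_p)\to\{0,1\}$, and $E_p$ is some set of edges of $\Gamma$ with both ends in $u_p$. We let $q\leq p$ if $u_q\supseteq u_p$, $n_q\geq n_p$, $s_q\supseteq s_p$, $E_q\supseteq E_p$ and
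$$s_q(v,i)\,s_q(w,i)=0\quad\text{whenever }\{v,w\}\in E_p\text{ and }n_p\leq i<n_q.$$
If $n_p=n_q$ and $s_p,s_q$ agree on their common domain, then the coordinatewise union $p\cup q$ extends both conditions. So $\PP_\Gamma$ is c.c.c.\ by the $\Delta$-system lemma. If $\Gamma$ is infinite and has no edges, $\PP_\Gamma$ is equivalent to the forcing adding $|\Gamma|$ Cohen reals.

For $U\subseteq\Gamma$ let $\PP_U$ be the forcing of the induced subgraph. Let $p\rest U\in\PP_U$ be obtained from $p$ by deleting the vertices outside $U$ and keeping $n_p$. Suppose that $r\in\PP_U$ and $r\leq p\rest U$. Put
$$p\wedge r=(u_p\cup u_r,\,n_r,\,s,\,E_p\cup E_r),$$
where $s$ extends $s_p\cup s_r$ by zeros. Then $p\wedge r\leq p,r$ and $(p\wedge r)\rest U=r$. Hence $\PP_U$ is a complete suborder of $\PP_\Gamma$, and for a $\PP_U$-name $\dot C$ we have $p\Vdash i\in\dot C$ if and only if $p\rest U\Vdash i\in\dot C$. By the c.c.c., every real has a nice $\PP_U$-name for some countable $U$.

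\section{The product of $c_0(\kappa)$ and coherent injections}

Throughout this section $\kappa$ is an uncountable cardinal. We begin with the easy direction.

\begin{proposition}\label{embedding}
If $\Sch(\kappa)$ holds, then the algebra of operators on $\ell_2(\kappa)$ with separable range embeds into $\QQ$, and $(c_0(\kappa))^\N$ embeds into $\ell_\infty/c_0$.
\end{proposition}

\begin{proof}
Let $|I|=\kappa$ and fix coherent injections $e_X\colon X\to\N$ for all countable $X\subseteq I$. Let $P_X$ be the projection of $\ell_2(I)$ onto $\ell_2(X)$. Let $V_X\colon\ell_2(I)\to\ell_2$ be the partial isometry which sends the basis vector $\delta_x$ to $\delta_{e_X(x)}$ for $x\in X$, and to $0$ otherwise. For $X\subseteq Y$ the operator $V_YP_X-V_X$ has finite rank.

An operator $T$ on $\ell_2(I)$ has separable range if and only if $T=P_XTP_X$ for some countable $X$. For such $T$ and $X$ put
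$$\Phi(T)=V_XTV_X^*+\mathcal K(\ell_2).$$
This does not depend on $X$. So $\Phi$ is a $*$-homomorphism, and its kernel consists of the compact operators. It sends diagonal operators into the diagonal copy of $\ell_\infty/c_0$.

Now take $I=\kappa\times\N$. A nonzero operator $T\otimes1$ on $\ell_2(\kappa)\otimes\ell_2$ is never compact, so $T\mapsto\Phi(T\otimes1)$ is the first required embedding. Finally, $(c_0(\kappa))^\N$ acts faithfully on $\ell_2(\N\times\kappa)$ by diagonal operators with separable range, and $|\N\times\kappa|=\kappa$.
\end{proof}

The converse passes through the following notion.

\begin{definition}
A \textbf{$G_\delta$-representation} of a family $\mathcal S$ of sets assigns to each $a\in\mathcal S$ a closed $G_\delta$ set $F_a\subseteq\N^*$ so that
\begin{enumerate}
\item[(R1)] $F_a\neq\varnothing$ if and only if $a$ is infinite,
\item[(R2)] $a\subseteq^*b$ implies $F_a\subseteq F_b$,
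\item[(R3)] $a\cap b=\varnothing$ implies $F_a\cap F_b=\varnothing$.
\end{enumerate}
\end{definition}

Let $T$ be a bounded linear operator defined on $(c_0(\kappa))^\N$. For $m\in\N$ and $S\subseteq\kappa$ let $\nu(m,S)$ be the norm of the restriction of $T$ to the functions supported in $[m,\infty)\times(\kappa\setminus S)$. Put
$$\nu(T)=\inf\{\nu(m,S):m\in\N,\ S\subseteq\kappa,\ |S|<\kappa\}.$$
If $T$ is an isomorphism onto its range, then $\nu(T)>0$.

\begin{proposition}\label{james}
Suppose that $L\subseteq\N^*$ is a closed $G_\delta$ set and $T\colon(c_0(\kappa))^\N\to C(L)$ is a bounded linear operator with $\nu(T)>0$. Then the family of thin subsets of $\N\times\kappa$ has a $G_\delta$-representation.
\end{proposition}

\begin{proof}
Rescale $T$ so that $\nu(T)=1$, and put $\eps_n=2^{-n}$. Choose increasing sequences of integers $m_n\geq n$ and of sets $S_n\subseteq\kappa$ with $|S_n|<\kappa$ and $\nu(m_n,S_n)\leq1+\eps_n$.

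Well-order $\N\times\kappa$ in type $\kappa$. Recursively choose functions $f_{n,\alpha}$ in the unit ball of $(c_0(\kappa))^\N$ with pairwise disjoint supports, and points $t_{n,\alpha}\in L$, such that
\begin{itemize}
\item $f_{n,\alpha}$ is supported in $[m_n,\infty)\times(\kappa\setminus S_n)$,
\item $(Tf_{n,\alpha})(t_{n,\alpha})$ is real and greater than $1-\eps_n$.
\end{itemize}
This is possible because at each stage the earlier supports lie in $\N\times S$ for some $S$ with $|S|<\kappa$, and $\nu(m_n,S_n\cup S)\geq1$.

For $f\in(c_0(\kappa))^\N$ let $Jf$ be the pointwise sum $\sum_{n,\alpha}f(n,\alpha)f_{n,\alpha}$. Only the terms with $n\leq m$ contribute on $\{m\}\times\kappa$, and their sum converges in norm. So $J$ is a linear contraction of $(c_0(\kappa))^\N$ into itself. Put $U=TJ$. Then
\begin{equation}\label{upper}
\|Uf\|\leq(1+\eps_n)\|f\|\quad\text{if $f$ is supported in }[n,\infty)\times\kappa,
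\end{equation}
\begin{equation}\label{lower}
|U\chi_{\{(n,\alpha)\}}(t_{n,\alpha})-1|\leq\eps_n.
\end{equation}
Let $c\subseteq b$ be thin subsets of $[n,\infty)\times\kappa$ and let $t\in L$. Applying \eqref{upper} to $z\chi_c+z'\chi_{b\setminus c}$ for suitable unimodular scalars $z,z'$, we get
\begin{equation}\label{split}
|U\chi_c(t)|+|U\chi_b(t)-U\chi_c(t)|\leq1+\eps_n.
\end{equation}

For thin $a$ define
$$F_a=\{t\in L:\ |U\chi_{a^{\geq n}}(t)-1|\leq\eps_n\text{ for all }n\in\N\}.$$
This is a closed $G_\delta$ subset of $L$, hence of $\N^*$.

(R1). If $a$ is finite, then $a^{\geq n}=\varnothing$ for large $n$, so $F_a=\varnothing$. If $a$ is infinite, it contains a pair $(m,\alpha_m)$ for infinitely many $m$. For such $m$ and for $n\leq m$, use \eqref{lower} and \eqref{split} with $c=\{(m,\alpha_m)\}$ and $b=a^{\geq n}$ to obtain
$$|U\chi_{a^{\geq n}}(t_{m,\alpha_m})-1|\leq\eps_n+2\eps_m.$$
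Every cluster point of the sequence $(t_{m,\alpha_m})_m$ therefore belongs to $F_a$.

(R2). Let $a\subseteq^*b$, $t\in F_a$ and $n\in\N$. For large $m$ we have $a^{\geq m}\subseteq b^{\geq n}$. Apply \eqref{split} to these two sets and let $m\to\infty$. Since $U\chi_{a^{\geq m}}(t)\to1$, we get $|U\chi_{b^{\geq n}}(t)-1|\leq\eps_n$. Thus $t\in F_b$.

(R3). If $a\cap b=\varnothing$ and $t\in F_a\cap F_b$, then
$$2-2\eps_n\leq|U\chi_{(a\cup b)^{\geq n}}(t)|\leq1+\eps_n$$
for every $n$. This is false for $n=2$.
\end{proof}

\begin{proposition}\label{lambda}
If the family of thin subsets of $\N\times\kappa$ has a $G_\delta$-representation, then there is a $\lambda$-set of cardinality $\kappa$.
\end{proposition}

\begin{proof}
For $\alpha<\kappa$ choose an infinite $E_\alpha\subseteq\N$ with $E_\alpha^*\subseteq F_{\N\times\{\alpha\}}$. These sets are distinct by (R3). Given $X=\{\alpha_i:i\in\N\}\subseteq\kappa$, consider the thin set $a=\{(n,\alpha_i):i\leq n\}$ and write $F_a=\bigcap_k(B^k)^*$ with $(B^k)$ decreasing.

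If $\alpha\in X$, then $\N\times\{\alpha\}\subseteq^*a$, so $E_\alpha\subseteq^*B^k$ for all $k$. If $\alpha\notin X$, then $E_\alpha^*\cap F_a=\varnothing$, so by compactness $E_\alpha\cap B^k$ is finite for some $k$. Thus $\{E_\alpha:\alpha\in X\}$ is the intersection of $\{E_\alpha:\alpha<\kappa\}$ with the $G_\delta$ set $\{E\subseteq\N:E\cap B^k\text{ is infinite for all }k\}$.
\end{proof}

\begin{proposition}\label{injections}
Suppose that there is a cofinal Kurepa family on $\kappa$ and that the family of thin subsets of $\N\times\kappa$ has a $G_\delta$-representation. Then $\Sch(\kappa)$ holds.
\end{proposition}

\begin{proof}
Take $(h_\xi)_{\xi<\theta}$ from Lemma \ref{weights}. For countable $Z\subseteq\kappa$ choose $\xi$ with $Z\subseteq X_\xi$ and put $a(Z)=\{(h_\xi(x),x):x\in Z\}$. This set is thin. By coherence, $Z\subseteq^*Z'$ implies $a(Z)\subseteq^*a(Z')$. It follows that $G_Z=F_{a(Z)}$ defines a $G_\delta$-representation of the family of countable subsets of $\kappa$.

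By recursion on $\xi<\theta$ we construct coherent injections $e_\xi=(g_\xi,t_\xi)\colon X_\xi\to\N\times\N$ such that
\begin{equation}\label{induction}
g_\xi\text{ is finite-to-one, and }\ g_\xi[Z]^*\subseteq G_Z\ \text{ whenever }Z\in\RR,\ Z\subseteq X_\xi.
\end{equation}
At stage $\xi$ write $X=X_\xi$. Apply Lemma \ref{step} to $(e_\eta)_{\eta<\xi}$ to get $(Y_i)$ and $\bar e=(\bar g,\bar t)$. List the members of $\RR$ included in $X$ as $Z_0=X,Z_1,\dots$. Write $G_{Z_j}=\bigcap_k(B^k_j)^*$, where $B^{k+1}_j\subseteq B^k_j\subseteq[k,\infty)$.

If $Y_i$ is infinite, then \eqref{induction} for $\eta_i$ shows that $\bar g$ is finite-to-one on $Y_i$ and that $\bar g[Y_i\cap Z_j]^*\subseteq G_{Y_i\cap Z_j}\subseteq G_{Z_j}$. So for all $i,j,k$,
\begin{equation}\label{old}
\bar g(x)\in B_j^k\quad\text{for almost all }x\in Y_i\cap Z_j.
\end{equation}

\smallskip\noindent\emph{The first coordinate.}
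For $x\in X$ and $k\in\N$ put
$$Z(x,k)=\bigcap\{Z_j:j\leq k,\ x\in Z_j\},\qquad B(x,k)=\bigcap\{B^k_j:j\leq k,\ x\in Z_j\}.$$
By (R2) we have $G_{Z(x,k)}\subseteq B(x,k)^*$. So by (R1) the set $B(x,k)$ is nonempty whenever $Z(x,k)$ is infinite, and in particular for $k=0$. For fixed $k$ there are only finitely many different sets $Z(x,k)$, and $x\in Z(x,k)$. Hence for each $k$,
\begin{equation}\label{room}
B(x,k)\neq\varnothing\quad\text{for almost all }x\in X.
\end{equation}

For $x\in Y_i$ let $k(x)$ be the largest $k\leq i$ with $B(x,k)\neq\varnothing$. Put $g(x)=\bar g(x)$ if $\bar g(x)\in B(x,i)$. Otherwise let $g(x)$ be any element of $B(x,k(x))$. In both cases $g(x)\in B(x,k(x))$. By \eqref{old}, $g$ agrees with $\bar g$ at almost all points of each $Y_i$.

We claim that for $j\leq k$ we have $g(x)\in B^k_j$ for almost all $x\in Z_j$. On $Z_j\cap\bigcup_{i<k}Y_i$ this follows from \eqref{old}. By \eqref{room}, almost all the remaining $x\in Z_j$ satisfy $k(x)\geq k$, and then $g(x)\in B_j^{k(x)}\subseteq B_j^k$. This proves the claim. It gives $g[Z_j]^*\subseteq G_{Z_j}$ for all $j$. For $j=0$ it also shows that $g$ is finite-to-one, because $B_0^k\subseteq[k,\infty)$. So $g_\xi=g$ satisfies \eqref{induction}.

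\smallskip\noindent\emph{The second coordinate.}
By \eqref{induction} and (R3), the sets $g[Y_i]$ have pairwise finite intersections. Let $N_i=Y_i$ if $Y_i$ is finite. Otherwise let
$$N_i=\Big\{x\in Y_i:\ g(x)\neq\bar g(x)\ \text{ or }\ g(x)\in\bigcup_{i'<i}g[Y_{i'}]\Big\}.$$
Each $N_i$ is finite. Put $N=\bigcup_iN_i$. On $X\setminus N$ the function $(g,\bar t)$ equals $\bar e$. It is injective there, since on $Y_i\setminus N_i$ it is a restriction of $e_{\eta_i}$, and the sets $g[Y_i\setminus N_i]$ are pairwise disjoint. As the fibers of $g$ are finite, we can extend $\bar t\rest(X\setminus N)$ to a function $t_\xi\colon X\to\N$ which is injective on each of them. Then $e_\xi=(g,t_\xi)$ is injective, and $(e_\eta)_{\eta\leq\xi}$ is coherent by Lemma \ref{step}(b).
\end{proof}

\section{The product of $c_0(2^\omega)$ in the standard models}

Earlier consistency results on $\Sch(\kappa)$ and its finite-to-one variant can be found in \cite{scheepers} and \cite{CD}. We first give two sufficient conditions.

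\begin{proposition}\label{bounding}
If there is a cofinal Kurepa family on $\kappa$ of cardinality $\theta\leq\mathfrak b$, then $\Sch(\kappa)$ holds.
\end{proposition}

\begin{proof}
Fix sets $T_\xi\subseteq\N$ for $\xi<\theta$ such that $T_\eta\subseteq^*T_\xi$ for $\eta\leq\xi$ and each $T_{\xi+1}\setminus T_\xi$ is infinite. For example, identify $\N$ with $\N\times\N$ and take the regions below the graphs of a $\theta$-sequence of functions increasing under strict eventual domination.

We construct coherent injections $e_\xi\colon X_\xi\to\N$ such that $e_\xi[X_\xi]\subseteq^*T_{\xi+1}$ and all the sets
$$C(\xi,\eta)=\{v\in\N:v=e_\xi(x)=e_\eta(y)\text{ for some }x\neq y\}$$
are finite. At stage $\xi$ take $(Y_i)$, $(\eta_i)$ and $\bar e$ from Lemma \ref{step}. Let $M=\{i:Y_i\text{ is infinite}\}$. Since $|\xi|<\mathfrak b$, there is $f\colon M\to\N$ such that
\begin{enumerate}
\item[(i)] for each $\eta<\xi$ we have $C(\eta_i,\eta)\subseteq[0,f(i)]$ for almost all $i\in M$,
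\item[(ii)] $C(\eta_i,\eta_j)\subseteq[0,f(i)]$ for all $j<i$ in $M$.
\end{enumerate}
Call $x$ \emph{good} if $x\in Y_i$ for some $i\in M$ and $\bar e(x)\in T_\xi\setminus[0,f(i)]$. Almost all points of each $Y_i$ are good. Let $e_\xi$ agree with $\bar e$ on the good points and map the other points injectively into $T_{\xi+1}\setminus T_\xi$. This preserves coherence, and $e_\xi$ is injective by (ii).

Fix $\eta<\xi$. The range of $e_\eta$ meets $T_{\xi+1}\setminus T_\xi$ in a finite set. Every other element of $C(\xi,\eta)$ lies in $\bigcup_{i\in M}(C(\eta_i,\eta)\setminus[0,f(i)])$, which is finite by (i). So $C(\xi,\eta)$ is finite.
\end{proof}

\begin{proposition}\label{random}
If there is a cofinal Kurepa family on $\kappa$, then the measure algebra of $(\{0,1\}^\N)^\kappa$ forces $\Sch(\kappa)$.
\end{proposition}

\begin{proof}
Take $(h_\xi)$ from Lemma \ref{weights} in the ground model. Let $(r_x)_{x\in\kappa}$ be the random reals. For $x\in X_\xi$ let $e_\xi(x)$ be the initial segment of $r_x$ of length $2h_\xi(x)$. These functions are coherent and take values in a countable set.

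For distinct $x,y\in X_\xi$ the probability that $e_\xi(x)=e_\xi(y)$ is at most $2^{-h_\xi(x)-h_\xi(y)}$. These numbers have a finite sum. By the Borel--Cantelli lemma, equality holds for only finitely many pairs. Replace the values at the points involved by distinct sequences of odd length. This makes $e_\xi$ injective. By the c.c.c., the family $(X_\xi)$ remains cofinal in the extension.
\end{proof}

\begin{corollary}\label{positive}
Let $n\geq1$. Statements {\rm(1)--(5)} of Theorem \ref{main} hold for $\kappa=\omega_n$ if $\omega_n\leq\mathfrak b$, and also after adding $\omega_n$ random reals. They hold for $\kappa=2^\omega$ under {\sf PFA} and in the random, Laver, Mathias and Hechler models.
\end{corollary}

\begin{proof}
The cofinality of $[\omega_n]^\omega$ is $\omega_n$. So a cofinal Kurepa family on $\omega_n$ has a cofinal subfamily of size $\omega_n$, and Propositions \ref{bounding} and \ref{random} apply. Under {\sf PFA} and in the last three models we have $\mathfrak b=2^\omega=\omega_2$.
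\end{proof}

For the negative direction we adapt to $\PP_\Gamma$ the method of symmetric conditions from \cite{dow}, \cite{BK} and \cite{GK}. For Cohen forcing the conclusion below already follows from \cite{BK} and Proposition \ref{embedding}. General graphs are needed for Corollary \ref{not-sufficient}.

\begin{proposition}\label{failure}
Assume {\sf CH}. For every graph $\Gamma$, the forcing $\PP_\Gamma$ forces that $\Sch(\omega_2)$ fails.
\end{proposition}

\begin{proof}
Suppose that $p_0$ forces that $(\dot e_X)$ is a coherent family of injections on the countable subsets of $\omega_2\times\N$. For $\alpha<\omega_2$ choose a countable $D_\alpha\subseteq\Gamma$ and a nice $\PP_{D_\alpha}$-name $\dot C_\alpha$ for the range of $\dot e_{\{\alpha\}\times\N}$. By {\sf CH}, some $\omega_2$ of the sets $D_\alpha$ form a $\Delta$-system, with root $\Delta$. Enumerate their indices without repetition as $\alpha(\xi,m)$ for $\xi<\omega_2$ and $m\in\N$. Write $D_{\xi,m}$ and $\dot C_{\xi,m}$ for the corresponding sets and names.

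Let $\dot B_\xi$ name the range of the injection defined on $\{\alpha(\xi,m):m\in\N\}\times\N$. By coherence and injectivity, $p_0$ forces that the sets $\dot B_\xi$ have pairwise finite intersections and that $\dot C_{\xi,m}\subseteq^*\dot B_\xi$. Choose a countable $R_\xi\supseteq\bigcup_mD_{\xi,m}$ and a $\PP_{R_\xi}$-name $\dot f_\xi$ for an element of $\N^\N$ such that
\begin{equation}\label{tails}
p_0\Vdash\ \dot C_{\xi,m}\setminus[0,\dot f_\xi(m)]\subseteq\dot B_\xi\ \text{ for all }m.
\end{equation}

By {\sf CH} again, we may assume that the sets $R_\xi$ form a $\Delta$-system with root $R\supseteq\Delta$. The graphs $R_\xi$, equipped with the sequences $(D_{\xi,m},\dot C_{\xi,m})_m$, have only $\omega_1$ isomorphism types over $R$. So there are $\xi\neq\eta$ and a graph isomorphism $\sigma\colon R_\xi\to R_\eta$ which fixes $R$ pointwise and carries each $D_{\xi,m}$ to $D_{\eta,m}$ and each $\dot C_{\xi,m}$ to $\dot C_{\eta,m}$.

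Take $p\leq p_0$ and $N\in\N$ with $p\Vdash\dot B_\xi\cap\dot B_\eta\subseteq[0,N]$. Fix $m$ such that $u_p\cap(D_{\xi,m}\cup D_{\eta,m})\subseteq\Delta$. Put $U=R\cup D_{\xi,m}$ and $U'=\sigma[U]=R\cup D_{\eta,m}$. Call a condition $q$ \emph{symmetric} if
\begin{enumerate}
\item[(S1)] $\sigma(q\rest U)=q\rest U'$,
\item[(S2)] no edge in $E_q$ joins $U'\setminus R$ to $R_\xi\setminus R$, or $U\setminus R$ to $R_\eta\setminus R$.
\end{enumerate}
The condition $p$ is symmetric because $u_p\cap(U\cup U')\subseteq R$.

\smallskip\noindent\emph{Claim.} If $q$ is symmetric, $r\in\PP_{R_\xi}$ and $r\leq q\rest R_\xi$, then $q$ and $r$ have a symmetric common extension. The same holds with $\eta$ in place of $\xi$.
\smallskip

Since $R_\xi\cap U'=R$ and $\sigma$ fixes $R$, the union $r'=r\cup\sigma(r\rest U)$ is a condition. It satisfies $r'\rest R_\xi=r$ and, by (S1), $r'\rest U'=\sigma(r\rest U)\leq q\rest U'$. By (S2), an edge of $E_q$ with both ends in $R_\xi\cup U'$ lies within $R_\xi$ or within $U'$. Hence $r'\leq q\rest(R_\xi\cup U')$, and we can form $q\wedge r'$. This condition satisfies (S1) because $r'$ does. It satisfies (S2) because each new edge lies within $R_\xi$ or within $R_\eta$. The case of $\eta$ is the same with $\sigma^{-1}$ in place of $\sigma$. The claim is proved.

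Using the claim twice, find a symmetric $q\leq p$ which decides $\dot f_\xi(m)$ and $\dot f_\eta(m)$. As $q$ forces $\dot C_{\xi,m}$ to be infinite, there are an integer $i$ greater than $N$ and than both decided values, and $r\leq q\rest R_\xi$ in $\PP_{R_\xi}$, with $r\Vdash i\in\dot C_{\xi,m}$. Let $q'\leq q,r$ be symmetric. Then $q'\rest U\Vdash i\in\dot C_{\xi,m}$. Applying $\sigma$, we get $q'\rest U'\Vdash i\in\dot C_{\eta,m}$. By \eqref{tails}, $q'\Vdash i\in\dot B_\xi\cap\dot B_\eta$, which contradicts $i>N$.
\end{proof}

\begin{corollary}\label{negative}
Statements {\rm(1)--(5)} of Theorem \ref{main} fail for $\kappa=\omega_2$ in the Sacks model, in the Miller model, and after adding any number of Cohen reals to a model of {\sf CH}.
\end{corollary}

\begin{proof}
For Cohen reals use Proposition \ref{failure} with a graph without edges. For the other two models it suffices to know that they have no $\lambda$-set of size $\omega_2$. Every $\lambda$-set is perfectly meager (\cite[Section 5]{miller-handbook}). In the Sacks model every perfectly meager set has size at most $\omega_1$ (\cite{miller-sacks}). In the Miller model every perfectly meager set is universally meager (\cite{bartoszynski}), and every universally meager set has size at most $\omega_1$ (\cite[Theorem 1.2]{HSZ}).
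\end{proof}

One might hope to replace $\Sch(\kappa)$ in Theorem \ref{main} by the existence of a $\lambda$-set of size $\kappa$. This cannot be done.

\begin{corollary}\label{not-sufficient}
It is consistent that there is a $\lambda$-set of cardinality $2^\omega=\omega_2$ while $(c_0(2^\omega))^\N$ does not embed into $\QQ$.
\end{corollary}

\begin{proof}
Assume {\sf CH}. Let $\Gamma$ be the disjoint union of $\omega_2$ and $[\omega_2]^\omega$, whose edges are the pairs $\{\alpha,Z\}$ with $\alpha\notin Z$. Let $G\subseteq\PP_\Gamma$ be generic and put $A_v=\{i:s_p(v,i)=1\text{ for some }p\in G\}$. By density, these sets are distinct, and $A_\alpha\cap A_Z$ is infinite exactly when $\alpha\in Z$.

So for each ground model $Z\in[\omega_2]^\omega$ the countable set $\{A_\alpha:\alpha\in Z\}$ is a $G_\delta$ in $W=\{A_\alpha:\alpha<\omega_2\}$, and hence so are its subsets. By the c.c.c., every countable subset of $W$ is included in such a set. Thus $W$ is a $\lambda$-set. Counting nice names gives $2^\omega=\omega_2$. Now apply Proposition \ref{failure} and Theorem \ref{main}.
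\end{proof}

\section{Reduced products and coronas of stabilizations}

The passage to reduced products follows \cite[Section 4]{GK}. Since linear maps suffice for us, positive elements can take the place of projections.

\begin{lemma}\label{copies}
Suppose that each of the C*-algebras $\A$ and $\A_n$, $n\in\N$, has $\kappa$ pairwise orthogonal nonzero positive elements, and that $\wp(\N)/\I$ is infinite. Then each of
$$\prod_{n\in\N}\A_n,\qquad\prod_{n\in\N}\A_n\Big/\bigoplus_\I\A_n,\qquad\mathcal Q(\A\otimes\mathcal K(\ell_2))$$
contains an isometric copy of $(c_0(\kappa))^\N$.
\end{lemma}

\begin{proof}
After normalization, the orthogonal elements give linear isometries $j_n\colon c_0(\kappa)\to\A_n$. Choose pairwise disjoint sets $C_m\subseteq\N$, $m\in\N$, none of which is in $\I$. Send $(f_m)_m\in(c_0(\kappa))^\N$ to $(x_n)_n$, where $x_n=j_n(f_m)$ for $n\in C_m$ and $x_n=0$ for $n\notin\bigcup_mC_m$. No $C\in\I$ includes any $C_m$, so $\sup_{n\notin C}\|x_n\|=\sup_m\|f_m\|$. This gives a linear isometry into the reduced product. The full product is the case $\I=\{\varnothing\}$.

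Finally, a bounded sequence in $\A$ defines a diagonal multiplier of $\A\otimes\mathcal K(\ell_2)$, which lies in $\A\otimes\mathcal K(\ell_2)$ exactly when the sequence tends to $0$. So $\A^\N/\bigoplus_{Fin}\A$ embeds into $\mathcal Q(\A\otimes\mathcal K(\ell_2))$, where $Fin$ is the ideal of finite sets.
\end{proof}

\begin{corollary}\label{consequences}
Let $\kappa$ be uncountable. Suppose that there is no $\lambda$-set of cardinality $\kappa$, or that $\Sch(\kappa)$ fails and there is a cofinal Kurepa family on $\kappa$. Then no corona of a separable C*-algebra contains an isomorphic copy of any of the three algebras in Lemma \ref{copies}. In particular this applies to $\kappa=\omega_2$ whenever $\Sch(\omega_2)$ fails.
\end{corollary}

\begin{proof}
Combine Lemma \ref{copies} with Theorem \ref{main}.
\end{proof}

For instance, in the Cohen, Sacks and Miller models the Banach space $\QQ$ has no subspace isomorphic to $(\ell_\infty/c_0)^\N$, to $\QQ^\N$ or to $\mathcal Q(\QQ\otimes\mathcal K(\ell_2))$.

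\section{Concluding remarks and questions}

The assumption that the ground model satisfies {\sf CH} cannot be dropped from the theorems of \cite{GK} and \cite{BK}. Indeed, c.c.c.\ forcing preserves $\Sch(\kappa)$, since each new countable subset of $\kappa$ is included in an old one. So if $\omega_2$ Cohen reals are added to the random model, $(c_0(2^\omega))^\N$ still embeds into $\ell_\infty/c_0$. The cardinals of Cicho\'n's diagram have the same values there as in the Cohen model. Hence they cannot characterize the existence of an embedding.

Linearity cannot be dropped from statement (5). By \cite{AL} there is a bi-Lipschitz map of $c_0(2^\omega)$ into $\ell_\infty$, which we may assume sends $0$ to $0$. Applied coordinatewise, it gives in {\sf ZFC} a bi-Lipschitz map of $(c_0(2^\omega))^\N$ into $\ell_\infty$, and so into $\QQ$.

For the reduced product even less than an isomorphism is ruled out. Let $T$ be a bounded linear operator on $(c_0(\omega_2))^\N$ with kernel $\bigoplus_{Fin}c_0(\omega_2)$. The vector $T\chi_{[m,\infty)\times\{\alpha\}}$ is nonzero and does not depend on $m$. Its norm exceeds a fixed $\delta>0$ for $\omega_2$ many $\alpha$, so $\nu(T)\geq\delta$. By Lemma \ref{corona} and Propositions \ref{james} and \ref{injections}, if $\Sch(\omega_2)$ fails there is no bounded linear \emph{injection} of $(c_0(\omega_2))^\N/\bigoplus_{Fin}c_0(\omega_2)$ into the corona of a separable C*-algebra.

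We have not been able to remove the Kurepa family from Theorem \ref{main} for $\kappa\geq\aleph_\omega$. By Lemma \ref{todorcevic} a counterexample would require large cardinals. The step which uses Lemma \ref{weights} cannot be carried out in {\sf ZFC}, because consistently there is no coherent family of finite-to-one functions on the countable subsets of $\aleph_\omega$ (\cite{CD}).

\begin{question}
Is it provable in {\sf ZFC} that for every $\kappa$, if $(c_0(\kappa))^\N$ embeds into $\QQ$, then it embeds into $\ell_\infty/c_0$? Does such an embedding always imply $\Sch(\kappa)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} I. Aharoni, J. Lindenstrauss, \emph{Uniform equivalence between Banach spaces}, Bull. Amer. Math. Soc. 84 (1978), 281--283.

\bibitem{bartoszynski} T. Bartoszy\'nski, \emph{On perfectly meager sets}, Proc. Amer. Math. Soc. 130 (2002), 1189--1195.

\bibitem{BJS} T. Bartoszy\'nski, W. Just, M. Scheepers, \emph{Covering games and the Banach--Mazur game: $k$-tactics}, Canad. J. Math. 45 (1993), 897--929.

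\bibitem{BFZ} J. Baumgartner, R. Frankiewicz, P. Zbierski, \emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$}, Fund. Math. 136 (1990), 187--192.

\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BK} C. Brech, P. Koszmider, \emph{$\ell_\infty$-sums and the Banach space $\ell_\infty/c_0$}, Fund. Math. 224 (2014), 175--185.

\bibitem{CD} S. Clontz, A. Dow, \emph{Almost compatible functions and infinite length games}, Rocky Mountain J. Math. 48 (2018), 463--483.

\bibitem{dow} A. Dow, \emph{Saturated Boolean algebras and their Stone spaces}, Topology Appl. 21 (1985), 193--207.

\bibitem{farah-posets} I. Farah, \emph{Embedding partially ordered sets into ${}^\omega\omega$}, Fund. Math. 151 (1996), 53--95.

\bibitem{FHV} I. Farah, I. Hirshberg, A. Vignati, \emph{The Calkin algebra is $\aleph_1$-universal}, Israel J. Math. 237 (2020), 287--309.

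\bibitem{FKV} I. Farah, G. Katsimpas, A. Vaccaro, \emph{Embedding C*-algebras into the Calkin algebra}, Int. Math. Res. Not. (2021); arXiv:1810.00255.

\bibitem{GK} D. G\l odkowski, P. Koszmider, \emph{Products of C*-algebras that do not embed into the Calkin algebra}, arXiv:2412.11191.

\bibitem{HSZ} V. Haberl, P. Szewczak, L. Zdomskyy, \emph{Universally meager sets in the Miller model and similar ones}, arXiv:2512.15490.

\bibitem{james} R. C. James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. 80 (1964), 542--550.

\bibitem{coherent} P. Koszmider, \emph{On coherent families of finite-to-one functions}, J. Symbolic Logic 58 (1993), 128--138.

\bibitem{small-masas} P. Koszmider, \emph{Small masas of the Calkin algebra in the Cohen model}, arXiv:2609.12916.

\bibitem{MV} P. McKenney, A. Vignati, \emph{Forcing axioms and coronas of C*-algebras}, J. Math. Log. 21 (2021).

\bibitem{miller-sacks} A. W. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic 48 (1983), 575--584.

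\bibitem{miller-handbook} A. W. Miller, \emph{Special subsets of the real line}, Handbook of Set-Theoretic Topology, North-Holland, 1984.

\bibitem{nyikos} P. Nyikos, \emph{Generalized Kurepa and MAD families and topology}, preprint.

\bibitem{scheepers} M. Scheepers, \emph{Concerning $n$-tactics in the countable-finite game}, J. Symbolic Logic 56 (1991), 786--794.

\bibitem{walks} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\bibitem{vaccaro} A. Vaccaro, \emph{Trivial endomorphisms of the Calkin algebra}, Israel J. Math. 247 (2022), 873--903.

\end{thebibliography}

\end{document}
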